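\documentclass[10pt]{amsart}

\usepackage{amssymb}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{question}{Question}[section]

\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem{case}{Case}

\newcommand{\restr}{\mathbin{\upharpoonright}}
\newcommand{\F}{{\mathcal F}}

\begin{document}

\title{Turing Incomparability in Scott Sets by Finite Extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short, self-contained and priority-free proof of the
  theorem of Ku\v{c}era and Slaman that each non-recursive member of a
  Scott set is Turing incomparable with some other member.
\end{abstract}

\maketitle

\section{Introduction}

Answering a question of H.~Friedman and A.~McAllister (see
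\cite[Problems 3.2 and 3.3]{CJ}), Ku\v{c}era and Slaman \cite{KS}
proved that no non-recursive member of a Scott set is Turing
comparable with all of its members.  We prove their theorem by a
finite extension construction.  The proof uses no priority argument
and no result from algorithmic randomness.

\subsection{Background and Notation}  We first compare the proof with
its predecessors and identify the ideas that it borrows.  After that,
we fix notation.

\subsubsection{Background}

Let $X$ be a non-recursive member of a Scott set $\F$.  The argument
in \cite{KS} depends on whether $X$ is a basis for $1$-randomness.  If
it is not, any set $1$-random relative to $X$ is incomparable with
$X$.  If it is, theorems on $K$-trivial sets are combined with a
finite injury construction of a recursive tree.  Conidis
\cite{Conidis} extended the result to $\omega$-models of $WWKL_0$.

The simplest earlier proof known to us, and the closest to ours, is
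due to Westrick \cite{Westrick}.  She takes $R\in\F$ which is
$1$-random relative to $X$.  If $R$ is weakly $2$-random relative to
$X$, then it is incomparable with $X$.  Otherwise, by a theorem of
Hirschfeldt and Miller (see \cite[Theorem 5.3.16]{Nies}), $R\oplus X$
computes a set $D$ which is r.e.\ but not recursive in $X$.  In turn,
$D\oplus X$ computes a set $1$-generic relative to $X$, and that set
is incomparable with $X$.  This deduction is brief, but it calls on
two constructions: a cost function construction of $D$, verified by a
randomness test, and a permitting construction of the generic set.  It
also uses the two classical facts behind the incomparability of random
and generic sets with $X$.

We keep those two facts, which we prove in Lemma~\ref{classical}, and
replace the rest by one observation.  The finite extension method of
Kleene and Post \cite{KP} needs to know whether a string has an
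extension meeting a given requirement.  A Scott set may be unable to
answer such questions.  However, when exactly one of two $\Sigma^0_1$
statements is true, it can tell which.  So we pair each question with
a second one, which asks whether a certain open class has large
measure.  If we are then sent in search of an extension which does not
exist, the open class must be small, and we can afford to avoid it.

The resulting alternative between a generic solution and a random one
is Westrick's.  Letting the $k$th requirement act once, at a price of
about $2^{-k}$ in measure, comes from the Hirschfeldt--Miller
argument, a descendant of Ku\v{c}era's solution to Post's problem
\cite{Kucera}.  Finite extension constructions which risk an endless
search are familiar from the fireworks arguments of Rumyantsev and
Shen \cite{RS}, which go back to Kurtz and Kautz; see
\cite[Section 1.4]{BP}.  There the decision to search is made at
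random.  We make it by comparing witnesses, in the manner of Rosser,
and we put the endless searches to use.

\subsubsection{Definitions and Notation}

Sets are identified with elements of $2^\omega$, and $\mu$ is the
uniform measure on $2^\omega$.  For a binary string $\sigma$, the
cylinder $[\sigma]$ is the class of sets extending $\sigma$, and
$\sigma*b$ is $\sigma$ followed by the bit $b$.  A string counts as an
extension of itself.  We list the $\{0,1\}$-valued Turing functionals
as $\Phi_0,\Phi_1,\dots$.  A $\Sigma^{0,Z}_1$ class is the union of a
family of cylinders which is recursively enumerable (r.e.)\ in $Z$.
Its complement, a $\Pi^{0,Z}_1$ class, is the class of paths through a
tree recursive in $Z$.

\begin{definition}
  A nonempty $\F\subseteq 2^\omega$ is a Scott set if it contains a
  path through each infinite binary tree computable from finitely many
  of its members.
\end{definition}

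A Scott set $\F$ is closed under join and Turing reducibility, since
each set is the only path through the tree of its initial segments.
If $Z\in\F$, then $\F$ meets every nonempty $\Pi^{0,Z}_1$ class.  In
particular, any two disjoint sets r.e.\ in $Z$ are separated by a
member of $\F$, since their separating sets form such a class.

\section{The main result}

\begin{theorem}[Ku\v{c}era and Slaman]\label{main}
  Let $\F$ be a Scott set and let $X\in\F$ be non-recursive.  Then
  some $Y\in\F$ satisfies $Y\not\leq_T X$ and $X\not\leq_T Y$.
\end{theorem}

Fix $\F$ and $X$.  We need a member of $\F$ which solves none of the
following equations in the unknown $Y$:
\[
  E_{2i}:\ \Phi_i(Y)=X, \qquad\qquad E_{2i+1}:\ \Phi_i(X)=Y.
\]

Say that a string $\tau$ \emph{refutes} $E_e$ if, with $\tau$ in place
of $Y$, the two sides of $E_e$ are defined and different at some
argument.  This relation is r.e.\ in $X$, and no set extending such a
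$\tau$ solves $E_e$.

Let $U_{e,n}$ be the class of those $Y$ for which the two sides of
$E_e$ are defined and equal at all arguments less than $n$.  These
classes are uniformly $\Sigma^{0,X}_1$, they decrease with $n$, and
$\bigcap_n U_{e,n}$ is the class of solutions of $E_e$.

The first part of the next lemma is the argument of Kleene and Post
\cite{KP}.  The second is the majority vote argument of de Leeuw,
Moore, Shannon and Shapiro \cite{dLMSS} and Sacks \cite{Sacks}.  We
prove both after deriving the theorem.

\begin{lemma}\label{classical}
  For every $e$, the following hold.
  \begin{enumerate}
  \item Each initial segment of a solution of $E_e$ has an extension
    which refutes $E_e$.
  \item $\lim_n\mu(U_{e,n})=0$.
  \end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{main}]
  Consider two statements about a quadruple $(\sigma,e,k,n)$:
  \begin{itemize}
  \item[(A)] some extension of $\sigma$ refutes $E_k$;
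  \item[(B)] $\mu(U_{e,n})>2^{-e-k-3}$.
  \end{itemize}
  Both are r.e.\ in $X$.  Search for witnesses to the two in
  alternation.  The quadruples for which (A) is confirmed first and
  those for which (B) is confirmed first form disjoint sets r.e.\ in
  $X$.  Separating them, we obtain $P\in\F$ such that
  \begin{equation}\tag{$*$}
    \text{(A) and not (B)}
    \ \Longrightarrow\ (\sigma,e,k,n)\in P
    \ \Longrightarrow\ \text{(A) or not (B)}.
  \end{equation}
  Fix a recursive sequence $k_0,k_1,\dots$ in which every number
  appears infinitely often.  For each $e$ we run the following
  construction, recursively in $X\oplus P$ and uniformly in $e$.  The
  constructions do not interact.

  \smallskip
  \textit{Construction $e$.\ \ } Let $\sigma_0$ be the empty string.
  At step $n$, let $k=k_n$.  If $(\sigma_n,e,k,n)\in P$ and this
  construction has not yet acted for $k$, then it \emph{acts for $k$}:
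  it searches for an extension $\tau$ of $\sigma_n$ which refutes
  $E_k$, and on finding one sets $\sigma_{n+1}=\tau*0$.  If it does
  not act, it sets $\sigma_{n+1}=\sigma_n*0$.

  \smallskip
  A search may never end, so there are two cases.

  \begin{case}
    For some $e$, Construction $e$ completes every step.
  \end{case}

  The set $Y=\bigcup_n\sigma_n$ that it builds is recursive in
  $X\oplus P$, so $Y\in\F$.  Suppose that $Y$ solves $E_k$.  By
  Lemma~\ref{classical}, the quadruple $(\sigma_n,e,k,n)$ satisfies
  (A) for all $n$ and fails (B) for all large $n$.  By $(*)$, it
  belongs to $P$ for all large $n$.  Hence the construction acts for
  $k$ at some step.  That step is completed, so an initial segment of
  $Y$ refutes $E_k$, a contradiction.

  \begin{case}
    Every construction enters an endless search.
  \end{case}

  For each $e$ and $k$, enumerate a class $V_{e,k}$ as follows.  Leave
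  it empty until Construction $e$ begins to act for $k$.  If that
  happens at step $n$, copy the cylinders of $U_{e,n}$ into $V_{e,k}$
  one at a time, stopping if the next one would raise the measure of
  $V_{e,k}$ above $2^{-e-k-3}$.  The union of all the $V_{e,k}$ is a
  $\Sigma^{0,X\oplus P}_1$ class of measure at most
  $\sum_{e,k}2^{-e-k-3}=1/2$.  So some $Y\in\F$ lies outside it.

  Given $e$, let the endless search of Construction $e$ be made for
  $k$ at step $n$.  Then $(\sigma_n,e,k,n)$ belongs to $P$ and fails
  (A).  By $(*)$, it also fails (B).  Thus the copying is never
  stopped, and $V_{e,k}=U_{e,n}$.  Hence $Y\notin U_{e,n}$, and $Y$
  does not solve $E_e$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{classical}]
  Suppose first that $E_e$ is $\Phi_i(X)=Y$.  If $\sigma$ is an
  initial segment of a solution $Y$, then $\sigma*(1-Y(|\sigma|))$
  refutes $E_e$.  Also, $\mu(U_{e,n})\leq 2^{-n}$.

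  Now suppose that $E_e$ is $\Phi_i(Y)=X$.  We show that $X$ would be
  recursive if either part failed.

  (1) Let $\sigma$ be an initial segment of a solution, with no
  extension refuting $E_e$.  Given $x$, search for a $\tau$ extending
  $\sigma$ such that $\Phi_i(\tau)(x)$ is defined.  There is one along
  the solution.  The value found is $X(x)$, since $\tau$ does not
  refute $E_e$.

  (2) Suppose that the limit is $\delta>0$.  Choose a rational $q$
  with $q<\delta<2q$ and an $m$ with $\mu(U_{e,m})<2q$.  The classes
  \[
    C_{x,b}=\{Y\in U_{e,m}:\Phi_i(Y)(x)=b\}
  \]
  are uniformly $\Sigma^0_1$ with no oracle, because $U_{e,m}$ depends
  only on the finite string $X\restr m$.  The class $C_{x,X(x)}$
  includes $\bigcap_n U_{e,n}$, so its measure exceeds $q$.  The class
  $C_{x,1-X(x)}$ is disjoint from it and also lies in $U_{e,m}$, so
  its measure is less than $q$.  Thus we compute $X(x)$ by enumerating
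  $C_{x,0}$ and $C_{x,1}$ until one has measure greater than $q$.
\end{proof}

\subsection{A variation with several sets}

Westrick \cite{Westrick} showed that one $Y\in\F$ can be made
incomparable with each of finitely many non-recursive members of $\F$.
The proof above gives this too, and applies equally to an infinite
sequence of non-recursive sets $X_j$ whose join $X$ belongs to $\F$.
Let the $E_e$ list all the equations $\Phi_i(Y)=X_j$ and
$\Phi_i(X_j)=Y$.  Lemma~\ref{classical} concerns one equation at a
time, so it still holds.  Refutation and the classes $U_{e,n}$ remain
uniformly r.e.\ in $X$, so the proof of Theorem~\ref{main} is
unchanged.

\begin{remark}
  The earlier proofs have by-products which we do not recover.  The
  one in \cite{KS} yields a nonempty $\Pi^{0,X}_1$ class all of whose
  members are incomparable with $X$.  Those in \cite{Conidis} and
  \cite{Westrick} need paths only through trees of positive measure,
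  whereas we use the full definition of a Scott set to obtain $P$.
\end{remark}

\section{An open problem}

Theorem~\ref{main} is a statement about the $\omega$-models of
$WKL_0$.  Provability in $WKL_0$ is asked for in
\cite[Problem 3.2]{CJ} and is left aside in \cite{KS}.  Our
construction has no injuries to count.  However, the proof of
Lemma~\ref{classical}(2) chooses a rational within a factor of two of
$\inf_n\mu(U_{e,n})$, and the obvious justification of that choice
uses $\Sigma^0_2$ induction.

\begin{question}
  Can the proof of Theorem~\ref{main} given here be adapted to
  $WKL_0$, where only $\Sigma^0_1$ induction is available?
\end{question}

\end{document}
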